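\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Irrationality of the $q$-harmonic series at powers of a rational number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification}: Primary 11J72; Secondary 11C20, 33D15.}

\bigskip

\noindent{\small{\bf Abstract.} Chowla conjectured that $f(x)=\sum_{k\geq1}x^k/(1-x^k)$ is irrational for every rational $x=b/a$ with $0<|x|<1$. We prove that $f(x)$ and $f(x^2)$ are not both rational when $|b|\leq a^{0.6859}$, and that $f(x)$, $f(x^2)$ and $f(x^4)$ are not all rational when $|b|\leq a^{0.8023}$. In particular the conjecture is true for a positive proportion of the powers of $2/3$, of $3/5$ and of $3/4$. These statements follow from lower bounds for the degree of the field generated by the values. The conjecture itself, including the case $x=2/3$, remains open.}

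%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The arithmetic nature of the values of Lambert series at rational points is an old question. In 1947, Chowla \cite{Ch} conjectured that the two series
$$
f(x)=\sum_{k\geq1}\frac{x^k}{1-x^k}\qquad\mbox{and}\qquad\sum_{k\geq1}\frac{(-1)^{k-1}x^{2k-1}}{1-x^{2k-1}}
$$
are irrational for every rational $x$ with $0<|x|<1$. The second series is a polynomial in a theta constant, and Nesterenko's theorem \cite{Ne} shows that its values are transcendental. The first one, called the $q$-harmonic series, is the generating function of the number of divisors. It is not modular, and much less is known about it. Erd\H os \cite{Er} proved that \emph{$f(1/a)$ is irrational for every integer $a\geq2$}, and Vandehey \cite{Va} completed his argument for negative $a$. Analytic proofs come from the work of B\'ezivin \cite{Be88} and Borwein \cite{Bo}. For general rational $x$ the question is open; it is Problem 1049 in the list \cite{Bl}.

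Write $x=b/a$ in lowest terms, with $0<|b|<a$, and put
$$
\lambda(x)=\frac{\log|b|}{\log a}\in[0,1).
$$
The analytic methods apply when $\lambda(x)$ is small. Bundschuh and V\"a\"an\"anen \cite{BV94} obtained the irrationality of $f(x)$ for
\begin{equation}\label{BV}
\lambda(x)<\frac12-\frac1{\pi^2}=0.398\ldots
\end{equation}
The sharper linear forms of Zudilin \cite{Zu04} allow a small improvement of this constant, and his determinantal approach \cite{Zu16} also works under a restriction of the same type. The two numbers $f(x)$ and $f(x^2)$ were studied together by Tachiya \cite{Ta} and in \cite{BV05}, where it is shown that \emph{$1$, $f(x)$ and $f(x^2)$ are linearly independent over $\Q$ when $1/x$ is an integer}. None of these results reaches the simplest remaining case, for which $\lambda(2/3)=0.6309\ldots$\ Moreover $\lambda(x^k)=\lambda(x)$, so nothing is gained by replacing $x$ with one of its powers. As far as we know, Chowla's conjecture had not been shown to hold for any power of $2/3$.

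\medskip
Our aim is to show that it holds for many of them. We prove two theorems. In the first one, the degree of a field that is not algebraic over $\Q$ is taken to be infinite.

\begin{theo}\label{main}
For every rational $x$ with $0<|x|<1$ we have
\begin{align}
\big[\Q\big(f(x),f(x^2)\big):\Q\big]&\geq\rho_1\,(1-\lambda(x)),\label{deg1}\\
\big[\Q\big(f(x),f(x^2),f(x^4)\big):\Q\big]&\geq\rho_2\,(1-\lambda(x)),\label{deg2}
\end{align}
where
$$
\rho_1=\frac{936\,\pi^2}{129\,\pi^2+1628}=3.1842\ldots,\qquad
\rho_2=\frac{237\,\pi^2}{13\,\pi^2+334}=5.0596\ldots
$$
\end{theo}

\noindent Taking $\lambda(x)=0$ gives a statement about integer bases. For $a=2$ it concerns the Erd\H os--Borwein constant $f(1/2)$.

\begin{coro}
Let $a$ be an integer with $|a|\geq2$. No number field of degree at most $3$ contains both $f(1/a)$ and $f(1/a^2)$. No number field of degree at most $5$ contains $f(1/a)$, $f(1/a^2)$ and $f(1/a^4)$.
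\end{coro}

\noindent The right-hand sides of \eqref{deg1} and \eqref{deg2} exceed $1$ well beyond the range \eqref{BV}. Indeed,
\begin{align}
\lambda(2/3)<\lambda(3/5)=0.6826\ldots&<1-1/\rho_1=0.6859\ldots,\label{num1}\\
\lambda(3/4)=0.7924\ldots&<1-1/\rho_2=0.8023\ldots\label{num2}
\end{align}
This leads to our second theorem.

\begin{theo}\label{irr}
Let $x$ be rational, with $0<|x|<1$, and let $I(x)$ be the set of integers $k\geq1$ such that $f(x^k)$ is irrational.\\
i) If $\lambda(x)<1-1/\rho_1$, for instance if $x=\pm2/3$ or $x=\pm3/5$, then at least one of $f(x)$, $f(x^2)$ is irrational, and $I(x)$ has lower density at least $1/3$.\\
ii) If $\lambda(x)<1-1/\rho_2$, for instance if $x=\pm3/4$, then at least one of $f(x)$, $f(x^2)$, $f(x^4)$ is irrational, and $I(x)$ has lower density at least $1/7$.
\end{theo}

\noindent Thus at least one of the numbers
$$
\sum_{k\geq1}\frac1{(3/2)^k-1},\qquad\sum_{k\geq1}\frac1{(9/4)^k-1}
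$$
is irrational. This falls short of Chowla's conjecture in two ways: we cannot say which of the two numbers is irrational, and we obtain nothing when $\lambda(x)\geq1-1/\rho_2$.

Hankel determinants were brought into the arithmetic of $q$-series by B\'ezivin \cite{Be98}. Their cyclotomic factors were exploited by Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ}; see also \cite{Zu16,Zu17}. Our determinant is modelled on the one in Fauzan's recent proof of the irrationality of $\zeta(5)$ \cite{Fa} (see also \cite{FLSZ}). We take from that proof the use of a positive rational weight with many simple poles, and the grouping of these poles into residue classes to estimate denominators. What we add is that the values $f(x^2)$ and $f(x^4)$ allow the weight to have poles on two or four geometric progressions, together with the estimates that this requires. Distribution relations play a comparable role for the Riemann zeta function in \cite{FSZ}.

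\medskip
We now outline the proof of Theorem~\ref{main}. It rests on the following form of Liouville's inequality, in which $X$ denotes a fixed finite family of indeterminates.

\begin{prop}\label{crit}
Let $x=b/a$ be as above, and let $\xi$ be a vector with entries in a number field $K\subset\R$. Suppose that there are real numbers $D,S>0$ and, for infinitely many $n$, polynomials $P_n\in\Z[q,X]$ of degree $O(n)$ in $X$ such that:\\
i) $\deg_qP_n\leq Dn^3+o(n^3)$;\\
ii) $0<|P_n(x,\xi)|\leq|x|^{Sn^3}\exp(o(n^3))$;\\
iii) $|P_n(x,\xi')|\leq\exp(o(n^3))$ for every fixed complex vector $\xi'$.\\
Then $[K:\Q]\geq(1-\lambda(x))\,S/D$.
\end{prop}

\begin{proof}
Let $d\geq1$ be an integer such that the entries of $d\xi$ are algebraic integers. Then $d^{\deg_XP_n}a^{\deg_qP_n}P_n(x,\xi)$ is a non-zero algebraic integer of $K$, so its norm has modulus at least $1$. Bound this number by i) and ii), and its other conjugates by i) and iii). Letting $n\to\infty$ gives $[K:\Q]\,D\log a\geq S\log(a/|b|)$.
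\end{proof}

For $e\in\{1,2\}$ and $n$ even, we consider
\begin{equation}\label{Hn}
H_n(q)=\det_{0\leq i,j<3n/2}\left(\sum_{k\geq1}\frac{q^{ek(i+j+2)}}{\prod_{s=0}^{n-1}(1-q^{2s+2ek})}\right).
\end{equation}
The first step is to write $H_n(q)=\Delta_n(q,\xi(q))$. Here $\Delta_n$ is a polynomial in $X$ with coefficients in $\Q(q)$, and the entries of $\xi(q)$ are integer combinations of $f(q),f(q^2)$ if $e=1$, and of $f(q),f(q^2),f(q^4)$ if $e=2$. The coefficients of $\Delta_n$ have poles only at $0$, at $\infty$ and at roots of unity. The second step is to bound the orders of these poles. Clearing denominators then produces the polynomials $P_n$. The choices $e=1$ and $e=2$ give \eqref{deg1} and \eqref{deg2} respectively.

\begin{rem}
\emph{Theorem~\ref{irr} only uses the case $K=\Q$ of Proposition~\ref{crit}, in which condition iii) is not needed. It is therefore independent of Lemma~\ref{circle} below.}
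\end{rem}

The paper is organised as follows. Section~2 fixes the notation. In Section~3 we construct $\Delta_n$, bound its orders at $0$ and $\infty$, and estimate its size. Section~4 deals with the roots of unity. There we state a bound for the common denominator (Theorem~\ref{denom}), deduce Theorems~\ref{main} and~\ref{irr} from it, and then prove it by a local computation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $e\in\{1,2\}$ is fixed, $n$ is a positive even integer, and
$$
h=\frac{3n}2.
$$
We write $t_+=\max(t,0)$. For an integer $k\geq0$ we put $g(k)=\lfloor k^2/4\rfloor$, so that
\begin{equation}\label{gk}
g(k)=\sum_{\substack{m\geq1\\ m\ \mathrm{odd}}}(k-m)_+,\qquad
g(k)+g(k-1)=\sum_{m\geq1}(k-m)_+\quad(k\geq1).
\end{equation}

The $L$-th cyclotomic polynomial is $\Phi_L$, of degree $\varphi(L)$. We shall use the classical estimates
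\begin{equation}\label{phi}
\sum_{\substack{L\leq N\\ L\ \mathrm{odd}}}\varphi(L)\sim\frac{2N^2}{\pi^2},\qquad
\sum_{\substack{L\leq2N\\ L\ \mathrm{even}}}\varphi(L)\sim\frac{4N^2}{\pi^2}.
\end{equation}

For $\omega\in\C\cup\{\infty\}$, $\ord_\omega$ is the order of vanishing at $q=\omega$. Thus $\ord_0$ is the valuation of $\Q((q))$, and $\ord_\infty$ is that of $\Q((1/q))$. The order of a polynomial in $X$ is the least order of its coefficients.

Finally, suppose that a linear form on polynomials is given by a convergent sum $\Lambda(P)=\sum_uw_uP(u)$. The Cauchy--Binet formula gives \emph{Heine's formula}
\begin{equation}\label{heine}
\det_{0\leq i,j<h}\big(\Lambda(T^{i+j})\big)=\sum_{\{u_0,\dots,u_{h-1}\}}\ \prod_{i}w_{u_i}\prod_{i<j}(u_i-u_j)^2,
\end{equation}
where the sum runs over the sets of $h$ distinct points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
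\section{A Hankel determinant}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Put
$$
Z=\{\pm q^j:\ 0\leq j<n\},\qquad W(T)=\frac{T^2}{\prod_{z\in Z}(1-zT)}.
$$
The entry $(i,j)$ of the determinant \eqref{Hn} is then $\sum_{k\geq1}q^{ek(i+j)}W(q^{ek})$. This section establishes the following facts.
\begin{itemize}
\item Lemma~\ref{poly} (\S3.1): $H_n(q)=\Delta_n(q,\xi(q))$, where $\Delta_n\in\Q(q)[X]$.
\item Lemma~\ref{zero} (\S3.2): $\ord_0\Delta_n\geq-\frac{25}{24}n^3+O(n^2)$.
\item Lemma~\ref{infty} (\S3.2): $\ord_\infty\Delta_n\geq E_en^3+O(n^2)$, where $E_1=\frac{19}{16}$ and $E_2=\frac{43}{36}$.
\item Lemma~\ref{small} (\S3.3): $0<H_n(x)\leq|x|^{9en^3/8}\exp(O(n^2))$ for real $x$ with $0<|x|<1$.
\item Lemma~\ref{circle} (\S3.3): $|\Delta_n(q,\xi')|\leq\exp(O(n^2\log n))$ for fixed $\xi'$ and $|q|=1-1/n$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
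\subsection{A polynomial in the values of $f$}

For $\varepsilon=\pm1$ and $c\in\Z/e\Z$, let
$$
\xi_{\varepsilon,c}(q)=\sum_{\substack{s\geq1\\ s\equiv c\ (\mathrm{mod}\ e)}}\frac{\varepsilon q^s}{1-\varepsilon q^s}\in\Z[[q]].
$$
The identity $\frac{-u}{1+u}=\frac{2u^2}{1-u^2}-\frac u{1-u}$ gives $\xi_{-1,c}(q)=2\xi_{1,c}(q^2)-\xi_{1,c}(q)$. For $e=1$ we have $\xi_{1,0}=f(q)$. For $e=2$ we have $\xi_{1,0}=f(q^2)$ and $\xi_{1,1}=f(q)-f(q^2)$. Hence the entries of $\xi=(\xi_{\varepsilon,c})$ lie in
\begin{equation}\label{span}
\Z f(q)+\Z f(q^2)\quad(e=1),\qquad\Z f(q)+\Z f(q^2)+\Z f(q^4)\quad(e=2).
\end{equation}

Let $X=(X_{\varepsilon,c})$ be the corresponding family of indeterminates. For $z=\varepsilon q^j\in Z$ we write $X_z$ and $\xi_z$ for the entries of index $(\varepsilon,j\bmod e)$, and we set
\begin{equation}\label{rtau}
r_z=\frac{z^{-2}}{\prod_{z'\neq z}(1-z'/z)},\qquad
\tau_z=X_z-\sum_{\substack{1\leq s\leq j\\ s\equiv j\ (\mathrm{mod}\ e)}}\frac{\varepsilon q^s}{1-\varepsilon q^s}.
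\end{equation}
For a polynomial $P(T)$, the function $PW$ vanishes at $T=0$ and has at most simple poles at the points $1/z$. It can therefore be written
\begin{equation}\label{partial}
P(T)W(T)=\sum_{z\in Z}r_zP(1/z)\frac{zT}{1-zT}+\sum_{m\geq1}c_m(P)T^m.
\end{equation}
The $c_m(P)$ are coefficients of the Euclidean quotient of $T^2P$ by $\prod_z(1-zT)$, whose leading coefficient is a unit of $\Z[q,1/q]$. Consequently
\begin{equation}\label{cm}
c_m(T^s)\in\Z[q,1/q],\qquad c_m(T^s)=0\quad\mbox{for}\ m>s+2-2n.
\end{equation}
We define
\begin{equation}\label{Lambda}
\Lambda(P)=\sum_{z\in Z}r_z\tau_zP(1/z)+\sum_{m\geq1}c_m(P)\frac{q^{em}}{1-q^{em}}
\end{equation}
and
$$
\Delta_n(q,X)=\det_{0\leq i,j<h}\big(\Lambda(T^{i+j})\big).
$$
Let $\cR$ be the ring obtained from $\Z[q]$ by inverting $q$ and all the $\Phi_L(q)$.

\begin{lem}\label{poly}
We have $2^h\Delta_n\in\cR[X]$ and $\deg_X\Delta_n\leq h$. Moreover
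\begin{equation}\label{Lambda0}
\Lambda(P)=\sum_{k\geq1}W(q^{ek})P(q^{ek})+\sum_{z\in Z}r_z(X_z-\xi_z)P(1/z),
\end{equation}
both in $\Q((q))[X]$ and for complex $q$ with $0<|q|<1$. In particular $H_n(q)=\Delta_n(q,\xi(q))$.
\end{lem}

\begin{proof}
The factor $z'=-z$ in the denominator of $r_z$ equals $2$. Every other denominator in \eqref{rtau} and \eqref{Lambda} has the form $1\pm q^s$ with $s\neq0$, and is a unit of $\cR$. With \eqref{cm}, this proves the first assertion. Next, for $m\geq1$ and $z\in Z$,
$$
\sum_{k\geq1}q^{ekm}=\frac{q^{em}}{1-q^{em}},\qquad\sum_{k\geq1}\frac{zq^{ek}}{1-zq^{ek}}=\tau_z-(X_z-\xi_z).
$$
Summing \eqref{partial} over $T=q^{ek}$ gives \eqref{Lambda0}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The orders at $0$ and at $\infty$}

\begin{lem}\label{zero}
We have $\ord_0\Delta_n\geq-\frac{25}{24}n^3+O(n^2)$.
\end{lem}

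\begin{proof}
Apply \eqref{heine} to \eqref{Lambda0}. Call $j=-\ord_0u$ the level of the point $u$. The points $q^{ek}$ have negative level, and their weights have non-negative order. If $z=\pm q^j$, then $1/z$ has level $j$, and its weight has order at least
$$
\ord_0r_z=-2j+\sum_{0\leq j'<j}2(j-j')=j^2-j.
$$
So a point of level $j$ always has a weight of order at least $j_+^2-n$.

Consider a term of \eqref{heine} whose points have levels $j_0\leq\dots\leq j_{h-1}$, and put $t_i=(j_i)_+$. The product of squared differences has order at least $-2\sum_ii\,j_i\geq-2\sum_ii\,t_i$. The term thus has order at least
$$
\sum_{i<h}\big((i-t_i)^2-i^2-n\big).
$$
Each level contains at most two points, and all levels are less than $n$. Hence $h-i\leq2(n-j_i)$, which gives $t_i\leq n/4+i/2$, that is, $i-t_i\geq\frac12(i-n/2)$. It follows that
$$
\ord_0\Delta_n\geq\frac14\sum_{i<h}\Big(i-\frac n2\Big)_+^2-\frac{h^3}3+O(n^2)=\Big(\frac1{12}-\frac98\Big)n^3+O(n^2).\qedhere
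$$
\end{proof}

At infinity the series in \eqref{Lambda0} diverges. We replace it by a sum over the opposite progression, which passes through some of the poles of $W$.

\begin{lem}\label{infty}
We have $\ord_\infty\Delta_n\geq E_en^3+O(n^2)$, with $E_1=\frac{19}{16}$ and $E_2=\frac{43}{36}$.
\end{lem}

\begin{proof}
Put $p=1/q$ and work in $\Q((p))$. For a rational function $R(T)$ and $u\neq0$, let $\ct_uR$ be the constant term of the Laurent expansion of $R$ in powers of $1-T/u$. For $m\geq1$ and $z\in Z$ we have
$$
-\sum_{k\geq0}\ct_{p^{ek}}T^m=\frac{q^{em}}{1-q^{em}},\qquad
\sigma_z:=-\sum_{k\geq0}\ct_{p^{ek}}\frac{zT}{1-zT}\in\Q[[p]].
$$
Indeed, each term of the last sum is either $-1$ or $v/(1-v)$ with $v\in\pm p^{\Z}\setminus\{1\}$, and these terms tend to $0$. By \eqref{partial} and \eqref{Lambda},
\begin{equation}\label{Lambdainf}
\Lambda(P)=-\sum_{k\geq0}\ct_{p^{ek}}(PW)+\sum_{z\in Z}r_z(\tau_z-\sigma_z)P(1/z),
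\end{equation}
and $\ord_\infty(\tau_z-\sigma_z)\geq0$.

Let $u$ be one of the points $p^{ek}$ or $1/z$, and now call $j=\ord_\infty u\geq0$ its level. Put $W_u=(1-T/u)W$ if $u$ is a pole of $W$, and $W_u=W$ otherwise. Note that $W_{1/z}(1/z)=r_z$. We have
$$
\ord_\infty W_u(u)=2j+\sum_{j<j'<n}2(j'-j)\geq(n-j)_+^2-n,
$$
while $uW_u'(u)/W_u(u)=2+\sum_{z\neq1/u}zu/(1-zu)$ has non-negative order. At a pole $u$ we have $\ct_u(PW)=-u\,(PW_u)'(u)$.

We attach to each $u$ the functional $P\mapsto P(u)$. If $u$ is a pole of the form $p^{ek}$, we also attach to it the functional $P\mapsto uP'(u)$. By \eqref{Lambdainf}, $\Lambda(PQ)$ is a sum over $u$ of bilinear forms in the functionals attached to $u$, with coefficients of order at least $(n-j)_+^2-n$. In other words,
$$
\big(\Lambda(T^{i+i'})\big)_{i,i'}={}^t\!A\,B\,A,
$$
where $B$ is block diagonal and the rows of $A$ are the values of the functionals on $1,T,\dots,T^{h-1}$. Apply the Cauchy--Binet formula twice; all sums converge, since the blocks of $B$ tend to $0$. In a non-zero term, the two sets of $h$ functionals have the same levels $j_0\leq\dots\leq j_{h-1}$, because $B$ is block diagonal. A functional of level $j$ takes on $T^i$ a value of order at least $ij$. So each of the two minors of $A$ has order at least $\sum_is_ij_i$, where $s_i=h-1-i$. With $t_i=\min(j_i,n)$, the term has order at least
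$$
\sum_{i<h}\big(2s_it_i+(n-t_i)^2-n\big)=\sum_{i<h}\big(2ns_i-s_i^2+(t_i-n+s_i)^2-n\big).
$$
Put $\kappa=2+1/e$. At most $\kappa j+3$ functionals have level at most $j$, so $j_i\geq i/\kappa-1$. Since $i/\kappa\leq n$, we also have $t_i\geq i/\kappa-1$. Therefore $t_i-n+s_i\geq n/2-(1-1/\kappa)i-2$. The right-hand side becomes negative before $i$ reaches $h$, and summing gives
$$
\ord_\infty\Delta_n\geq nh^2-\frac{h^3}3+\frac{(n/2)^3}{3(1-1/\kappa)}+O(n^2)=\Big(\frac98+\frac{\kappa}{24(\kappa-1)}\Big)n^3+O(n^2).
$$
The values $\kappa=3$ and $\kappa=5/2$ give $E_1$ and $E_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Asymptotic estimates}

\begin{lem}\label{small}
For fixed real $x$ with $0<|x|<1$, we have
$$
0<H_n(x)\leq|x|^{9en^3/8}\exp(O(n^2)).
$$
\end{lem}

\begin{proof}
Apply \eqref{heine} with the distinct real points $x^{ek}$, $k\geq1$. The weights satisfy
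$$
0<W(x^{ek})\leq x^{2ek}\prod_{s\geq1}(1-x^{2s})^{-1}.
$$
Hence $H_n(x)>0$, and the sum of the weights is bounded independently of $n$. If $k_1<\dots<k_h$, then $k_i\geq i$, and so
$$
\prod_{i<j}(x^{ek_i}-x^{ek_j})^2\leq2^{h^2}|x|^{2e\sum_ii(h-i)}=2^{h^2}|x|^{e(h^3-h)/3}.
$$
As $h^3/3=9n^3/8$, the lemma follows.
\end{proof}

\begin{lem}\label{circle}
For a fixed complex vector $\xi'$ and $|q|=1-1/n$, we have
$$
|\Delta_n(q,\xi')|\leq\exp(O(n^2\log n)).
$$
\end{lem}

\begin{proof}
On this circle, $|1\pm q^s|\geq1/n$ for $s\neq0$, and $|1/z|\leq4$ for $z\in Z$. So $|r_z|\leq\exp(O(n\log n))$, and $\tau_z=O(n^2)$ at $X=\xi'$. Let $s\leq2h-2$. Expanding $T^sW$ at $T=\infty$ shows that each non-zero $c_m(T^s)$ is $\prod_zz^{-1}$ times a complete symmetric polynomial of degree at most $n$ in the $2n$ numbers $1/z$. Thus $|c_m(T^s)|\leq\exp(O(n))$. Every entry of the determinant is therefore at most $\exp(O(n\log n))$ in modulus.
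\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The cyclotomic denominator}

Let $\omega$ be a primitive $L$-th root of unity, and put $m_L=(-\ord_\omega\Delta_n)_+$. This number depends only on $L$ and $n$, since the coefficients of $\Delta_n$ lie in $\Q(q)$. Define
$$
\Pi_n(q)=\prod_{L\geq1}\Phi_L(q)^{m_L}.
$$
The one estimate still missing is the following.

\begin{theo}\label{denom}
We have $m_L=0$ for $L>2n$, $\sum_Lm_L=O(n^2\log n)$, and $\deg\Pi_n\leq C_en^3+o(n^3)$, where
$$
C_1=\frac49+\frac{407}{108\,\pi^2},\qquad C_2=\frac13+\frac{167}{36\,\pi^2}.
$$
\end{theo}

\noindent Let us first see how it implies the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
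By Lemma~\ref{zero} there is a positive integer $u_n=\frac{25}{24}n^3+O(n^2)$ with $u_n\geq-\ord_0\Delta_n$. Put
$$
P_n(q,X)=2^hq^{u_n}\Pi_n(q)\Delta_n(q,X).
$$
By Lemma~\ref{poly}, the coefficients of $P_n$ lie in $\cR$, and by construction they have no finite pole. Since $q$ and the $\Phi_L$ are monic, they lie in $\Z[q]$. Lemma~\ref{infty} and Theorem~\ref{denom} show that condition i) of Proposition~\ref{crit} holds with $D=D_e=\frac{25}{24}-E_e+C_e$, that is,
$$
D_1=\frac{43}{144}+\frac{407}{108\,\pi^2},\qquad D_2=\frac{13}{72}+\frac{167}{36\,\pi^2}.
$$

For $|q|\leq1-1/n$, each factor $1-q^d$ has modulus between $1/n$ and $n$. Up to sign, $\Phi_L$ is a product of at most $2\sqrt L$ such factors or their inverses. Theorem~\ref{denom} therefore gives
\begin{equation}\label{Pibound}
0<|\Pi_n(q)|\leq\exp\big(O(n^{5/2}\log^2n)\big)\qquad(|q|\leq1-1/n).
\end{equation}
With Lemmas~\ref{poly} and~\ref{small}, this yields condition ii) for $\xi=\xi(x)$ and $S=S_e=\frac{25}{24}+\frac{9e}8$, that is,
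$$
S_1=\frac{13}6,\qquad S_2=\frac{79}{24}.
$$
By \eqref{Pibound} and Lemma~\ref{circle}, $|P_n(q,\xi')|\leq\exp(o(n^3))$ on the circle $|q|=1-1/n$. The maximum principle extends this bound to $q=x$ for large $n$, which is condition iii).

Let $K$ be the field in \eqref{deg1} if $e=1$, or in \eqref{deg2} if $e=2$. We may assume that $K$ is a number field. It contains the entries of $\xi(x)$ by \eqref{span}. Proposition~\ref{crit} applies, and $S_e/D_e=\rho_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
The field in \eqref{deg1}, respectively \eqref{deg2}, has degree greater than $1$, and the examples come from \eqref{num1} and \eqref{num2}. The hypothesis is unchanged when $x$ is replaced by $x^k$. So in case i) the set $I(x)$ meets every pair $\{k,2k\}$. The pairs for which the $2$-adic valuation of $k$ is even are disjoint, and $N/3+o(N)$ of them lie in $[1,N]$. In case ii), $I(x)$ meets every triple $\{k,2k,4k\}$. The triples for which this valuation is divisible by $3$ are disjoint, and $N/7+o(N)$ of them lie in $[1,N]$.
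\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A sufficient condition}

Let $l$ be the order of $\omega^2$, so that $l=L$ for odd $L$ and $l=L/2$ for even $L$. We distinguish three cases:
$$
\mbox{(I)}\ \ e=1,\ L\mbox{ odd};\qquad\mbox{(II)}\ \ e=1,\ L\mbox{ even};\qquad\mbox{(III)}\ \ e=2.
$$
To each case we attach a function $F$ on $(0,1]$, given by the following table.
$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
&0<y\leq1/2&1/2<y\leq1\\ \hline
F_{\rm I}(y)&\frac32+\sum_{m\geq1}(1-my)_+&4(1-y)\\
F_{\rm II}(y)&\frac32+2\sum_{m\geq1,\ m\ \mathrm{odd}}(1-my)_+-(3y-1)_+&3(1-y)\\
F_{\rm III}(y)&\frac32+\sum_{m\geq1}(1-my)_+-\frac12(3y-1)_+&\frac72(1-y)
\end{array}
$$
We shall prove that, with an absolute implied constant,
\begin{equation}\label{cs}
m_L=0\quad\mbox{if}\ l>n,\qquad m_L\leq nF(l/n)+O(n/l)\quad\mbox{if}\ l\leq n.
\end{equation}

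\begin{lem}\label{suff}
Condition \eqref{cs} implies Theorem~\ref{denom}.
\end{lem}

\begin{proof}
Since $F(y)=O(1/y)$, we have $m_L=O(n^2/l)$, and the first two assertions follow. In the sum $\deg\Pi_n=\sum_L\varphi(L)m_L$, the error terms in \eqref{cs} contribute $O(n^2)$. For $0<\eta<1$, the indices with $l\leq\eta n$ contribute $O(\eta n^3)$. On $[\eta,1]$ the functions $F$ are piecewise linear, so we may use partial summation and \eqref{phi}, and then let $\eta\to0$. With $J=\int_0^1yF(y)\,dy$, we find that $\limsup n^{-3}\deg\Pi_n$ is at most
\begin{equation}\label{CJ}
\frac4{\pi^2}J_{\rm I}+\frac8{\pi^2}J_{\rm II}\quad(e=1),\qquad\frac{12}{\pi^2}J_{\rm III}\quad(e=2).
\end{equation}
To evaluate the integrals, we use
$$
\int_0^1y(1-my)_+\,dy=\frac1{6m^2},\qquad\int_{1/2}^1y(1-y)\,dy=\frac1{12},\qquad\int_{1/3}^{1/2}y(3y-1)\,dy=\frac1{54},
$$
together with $\sum m^{-2}=\pi^2/6$ and $\sum_{m\ \mathrm{odd}}m^{-2}=\pi^2/8$. This gives
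\begin{align*}
J_{\rm I}&=\frac3{16}+\Big(\frac{\pi^2}{36}-\frac1{12}\Big)+\frac13=\frac{\pi^2}{36}+\frac7{16},\\
J_{\rm II}&=\frac3{16}+2\Big(\frac{\pi^2}{48}-\frac1{12}\Big)-\frac1{54}+\frac14=\frac{\pi^2}{24}+\frac{109}{432},\\
J_{\rm III}&=\frac3{16}+\Big(\frac{\pi^2}{36}-\frac1{12}\Big)-\frac1{108}+\frac7{24}=\frac{\pi^2}{36}+\frac{167}{432}.
\end{align*}
The two numbers in \eqref{CJ} are thus $C_1$ and $C_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Two bounds at a root of unity}

Partition $Z$ into \emph{classes}, two elements being in the same class when they take the same value at $q=\omega$. Let $k(\cC)$ be the size of the class $\cC$. We call $\cC$ \emph{singular} if it contains an element $\varepsilon q^j$ for which there is an integer $s$ with
\begin{equation}\label{sing}
1\leq s\leq j,\qquad s\equiv j\pmod e,\qquad\varepsilon\omega^s=1.
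\end{equation}
Put $\chi(\cC)=1$ if $\cC$ is singular, and $\chi(\cC)=0$ otherwise. The polynomials $1\pm q^s$ have simple roots, so \eqref{rtau} shows that
\begin{equation}\label{ordrtau}
\ord_\omega r_z=1-k(\cC),\qquad\ord_\omega\tau_z\geq-\chi(\cC)\qquad(z\in\cC).
\end{equation}
Let $l_e$ be the order of $\omega^e$. Thus $l_e=l$ in cases (I) and (III), and $l_e=2l$ in case (II). The next lemma is the key to \eqref{cs}.

\begin{lem}\label{key}
We have the two bounds
\begin{align}
m_L&\leq(n+1-l_e)_++\sum_{\cC}g\big(k(\cC)+\chi(\cC)\big),\label{B0}\\
m_L&\leq h+\sum_{\cC}g\big(k(\cC)+\chi(\cC)-1\big).\label{B1}
\end{align}
\end{lem}

\begin{proof}
Let $\cO$ be the local ring of $\C(q)$ at $\omega$. Write $\Delta_n=\det(M+N)$, where $M$ comes from the first sum in \eqref{Lambda} and $N$ from the second.

We begin with $M$. Let $\cC=\{z_0,\dots,z_{k-1}\}$ be a class, let $\chi=\chi(\cC)$, and put
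$$
Q_s(T)=\prod_{t<s}(T-1/z_t)\qquad(0\leq s<k).
$$
These polynomials are monic with coefficients in $\cO$. By Newton interpolation, every $P\in\cO[T]$ agrees at the points $1/z_t$ with a combination $\sum_s\ell_s(P)Q_s$, where the $\ell_s$ are linear and $\ell_s(P)\in\cO$. For $z\in\cC$ we have $\ord_\omega Q_s(1/z)\geq s$. Hence, by \eqref{ordrtau},
$$
\sum_{z\in\cC}r_z\tau_zP(1/z)\tilde P(1/z)=\sum_{s,s'}\beta_{s,s'}\ell_s(P)\ell_{s'}(\tilde P),\qquad
\ord_\omega\beta_{s,s'}\geq\frac{w_s+w_{s'}}2,
$$
where $w_s=2s+1-k-\chi$. Summing over the classes gives $M={}^t\!A\,B\,A$, where $A$ has entries in $\cO$ and $B$ is block diagonal with blocks $(\beta_{s,s'})$. By the Cauchy--Binet formula, the order of a minor of $M$ of size $r$ is at least the sum of the $r$ smallest of the $2n$ numbers $w_s$.

For $\theta\in\{0,1\}$ we have $w_s\geq-\theta-(-w_s-\theta)_+$. Within one class, \eqref{gk} gives
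$$
\sum_{s<k}(-w_s-\theta)_+\leq\sum_{s\geq0}(k+\chi-\theta-1-2s)_+=g(k+\chi-\theta).
$$
Every minor of $M$ of size $r$ therefore has order at least
\begin{equation}\label{minor}
-\theta r-\sum_{\cC}g\big(k(\cC)+\chi(\cC)-\theta\big).
\end{equation}

We turn to $N$. By \eqref{cm}, its entries have order at least $-1$. The fraction $q^{em}/(1-q^{em})$ lies in $\cO$ unless $l_e$ divides $m$. So the entry $(i,j)$ lies in $\cO$ unless $i+j+2-2n\geq l_e$. As $j\leq h-1$ and $2h-2n=n$, at most $(n+1-l_e)_+$ rows of $N$ contain an entry outside $\cO$. A minor of $N$ of size $h-r$ thus has order at least $-(n+1-l_e)_+$, and also at least $-(h-r)$.

Now $\det(M+N)$ is a signed sum of products of a minor of $M$ by the complementary minor of $N$. The first bound for $N$ and \eqref{minor} with $\theta=0$ give \eqref{B0}. The second bound for $N$ and \eqref{minor} with $\theta=1$ give \eqref{B1}.
\end{proof}

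%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Counting the singular classes}

For $0\leq c<l$, let $k_c$ be the number of $j\in\{0,\dots,n-1\}$ with $j\equiv c\pmod l$. We have $\omega^l=\pm1$. So, when $k_c\geq1$, the elements $\pm q^j$ with $j\equiv c\pmod l$ form two classes of size $k_c$, whose values at $\omega$ are $\omega^c$ and $-\omega^c$. Every class arises in this way from exactly one $c$.

The $k_c$ take at most two values, each on an interval of indices $c$. They satisfy
\begin{equation}\label{kc}
\sum_{c}(k_c-m)_+=(n-ml)_+\qquad(m\geq1),
\end{equation}
since both sides count the integers $j$ with $ml\leq j<n$. Let $\nu_k$ be the number of $c$ with $k_c=k$, so that there are $2\nu_k$ classes of size $k$.

\begin{lem}\label{count}
i) No class of size $1$ is singular.\\
ii) At most $\nu_2/e+1$ classes of size $2$ are singular.\\
iii) In cases {\rm(I)} and {\rm(III)}, for every $k$, at most $\nu_k+1$ classes of size $k$ are singular.
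\end{lem}

\begin{proof}
If \eqref{sing} holds, then $\omega^{2s}=1$, so $s$ is a positive multiple of $l$. In a class of size $1$ we have $j=c<l$, which proves i).

In a class of size $2$ we have $j\in\{c,c+l\}$. Condition \eqref{sing} then forces $s=l$, $j=c+l$, $e\mid c$ and $\varepsilon=\omega^l$. So one of the two classes attached to $c$ is singular if $e\mid c$, and neither is singular otherwise. This proves ii).

Finally, \eqref{sing} implies that $\varepsilon\omega^j=\omega^{j-s}$ is a power of $\omega^e$. In cases (I) and (III), the value of a singular class is therefore an $l$-th root of unity. If $l$ is odd, exactly one of $\pm\omega^c$ has this property. If $l$ is even, then $\omega$ has order $2l$; both have the property when $c$ is even, and neither has it when $c$ is odd. Since the indices $c$ with $k_c=k$ form an interval, iii) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
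\subsection{Proof of Theorem~\ref{denom}}

By Lemma~\ref{suff}, it remains to check \eqref{cs}. We consider three ranges of $l$.

\begin{itemize}
\item Suppose that $l>n$. Every class has size $1$ and is not singular. As $g(1)=0$ and $l_e\geq l$, the bound \eqref{B0} gives $m_L=0$.

\item Suppose that $n/2<l\leq n$. The classes have size $1$ or $2$, and $\nu_2=n-l$. Since $g(2)=1$ and $g(3)=2$, Lemma~\ref{count} and \eqref{B0} give
$$
m_L\leq(n+1-l_e)_++\Big(2+\frac1e\Big)(n-l)+1.
$$
The first term equals $n+1-l$ in cases (I) and (III), and vanishes in case (II). Up to $O(1)$, we obtain $4(n-l)$, $3(n-l)$ and $\frac72(n-l)$ in cases (I), (II) and (III) respectively, as required.

\item Suppose that $l\leq n/2$. Every class has size at least $2$, and $\nu_2=(3l-n)_+$. We use \eqref{B1}, in which a class of size $k$ contributes $g(k)$ if it is singular and $g(k-1)$ if it is not. The difference $g(k)-g(k-1)=\lfloor k/2\rfloor$ is $O(n/l)$, so the terms $+1$ in Lemma~\ref{count} change the total by only $O(n/l)$.

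In cases (I) and (III), Lemma~\ref{count} bounds the contribution of the classes of size $k\geq3$ by $\nu_k(g(k)+g(k-1))$, up to this error. The classes of size $2$ contribute at most $\nu_2/e$, again up to this error, whereas $g(2)+g(1)=1$. By \eqref{gk} and \eqref{kc},
$$
m_L\leq h+\sum_{m\geq1}(n-ml)_+-\Big(1-\frac1e\Big)(3l-n)_++O(n/l).
$$
In case (II), the classes of size $k\geq3$ contribute at most $2\nu_kg(k)$. Those of size $2$ contribute at most $\nu_2+1$, whereas $2g(2)=2$. By \eqref{gk} and \eqref{kc},
$$
m_L\leq h+2\sum_{\substack{m\geq1\\ m\ \mathrm{odd}}}(n-ml)_+-(3l-n)_++1.
$$
As $h=3n/2$, each of these bounds is $nF(l/n)+O(n/l)$.
\end{itemize}

\noindent This establishes \eqref{cs}, and with it Theorems~\ref{denom}, \ref{main} and~\ref{irr}.\qed

\begin{thebibliography}{99}
\small

\bibitem{Be88} J.-P. B\'ezivin, \emph{Ind\'ependance lin\'eaire des valeurs des solutions transcendantes de certaines \'equations fonctionnelles}, Manuscripta Math. {\bf 61} (1988), 103--129.

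\bibitem{Be98} J.-P. B\'ezivin, \emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere}, Math. Nachr. {\bf 190} (1998), 31--42.

\bibitem{Bl} T. F. Bloom, \emph{Erd\H os problems}, Problem 1049, \texttt{www.erdosproblems.com}.

\bibitem{Bo} P. Borwein, \emph{On the irrationality of $\sum(1/(q^n+r))$}, J. Number Theory {\bf 37} (1991), 253--259.

\bibitem{BV94} P. Bundschuh and K. V\"a\"an\"anen, \emph{Arithmetical investigations of a certain infinite product}, Compositio Math. {\bf 91} (1994), 175--199.

\bibitem{BV05} P. Bundschuh and K. V\"a\"an\"anen, \emph{Linear independence of $q$-analogues of certain classical constants}, Results Math. {\bf 47} (2005), 33--44.

\bibitem{Ch} S. Chowla, \emph{On series of the Lambert type which assume irrational values for rational values of the argument}, Proc. Nat. Inst. Sci. India {\bf 13} (1947), 171--173.

\bibitem{Er} P. Erd\H os, \emph{On arithmetical properties of Lambert series}, J. Indian Math. Soc. (N.S.) {\bf 12} (1948), 63--66.

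\bibitem{Fa} A. Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, September 2026.

\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem{FSZ} S. Fischler, J. Sprang and W. Zudilin, \emph{Many odd zeta values are irrational}, Compos. Math. {\bf 155} (2019), 938--952.

\bibitem{KRVZ} C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen and W. Zudilin, \emph{On the non-quadraticity of values of the $q$-exponential function and related $q$-series}, Acta Arith. {\bf 136} (2009), 243--269.

\bibitem{Ne} Yu. V. Nesterenko, \emph{Modular functions and transcendence questions}, Sb. Math. {\bf 187} (1996), 1319--1348.

\bibitem{Ta} Y. Tachiya, \emph{Irrationality of certain Lambert series}, Tokyo J. Math. {\bf 27} (2004), 75--85.

\bibitem{Va} J. Vandehey, \emph{On an incomplete argument of Erd\H os on the irrationality of Lambert series}, Integers {\bf 13} (2013), A58.

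\bibitem{Zu04} W. Zudilin, \emph{Heine's basic transform and a permutation group for $q$-harmonic series}, Acta Arith. {\bf 111} (2004), 153--164.

\bibitem{Zu16} W. Zudilin, \emph{On the irrationality of generalized $q$-logarithm}, Res. Number Theory {\bf 2} (2016), Art. 15.

\bibitem{Zu17} W. Zudilin, \emph{A determinantal approach to irrationality}, Constr. Approx. {\bf 45} (2017), 301--310.

\end{thebibliography}

\end{document}
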